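\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\pvV}{\pv{V}}
\newcommand{\pvW}{\pv{W}}
\newcommand{\pvA}{\pv{A}}
\newcommand{\Gpi}{\overline{\pv{G}}_\pi}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\cyc}{cyc}

\title{Pointlike sets do not decide semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a pseudovariety of finite semigroups which has decidable pointlike sets and decidable idempotent pointlike sets, but which is not hyperdecidable.
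Placing a single layer of flip-flops on top of it makes membership undecidable, and placing any non-trivial finite monoid on top of it makes pointlike pairs undecidable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pvV$ be a pseudovariety and let $S$ be a finite semigroup.
A non-empty set $X \subseteq S$ is \textit{$\pvV$-pointlike} when every relational morphism from $S$ to a member of $\pvV$ relates all of $X$ to one element, and is \textit{$\pvV$-idempotent pointlike} when that element can always be chosen to be idempotent.
These sets are the standard means of deciding membership in products of pseudovarieties.
For semidirect products, Almeida \cite{HYP} introduced the formally stronger property of \textit{hyperdecidability}, so that
\[
    \text{hyperdecidable}
    \;\Longrightarrow\;
    \text{decidable pointlikes}
    \;\Longrightarrow\;
    \text{decidable membership}.
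\]
Rhodes and Steinberg \cite{IDPROB} showed that the second implication cannot be reversed.

We show (Theorem \ref{thm:main}) that the first cannot be reversed either, and that the gap matters for products.
There is a pseudovariety $\pvV$ with decidable pointlikes and decidable idempotent pointlikes such that, for every finite monoid $M$,
\begin{itemize}
\item $\gen{M} \ast \pvV$ has undecidable membership unless $M \in \pv{ER} \cap \pv{DS}$; and
\item $\gen{M} \ast \pvV$ has undecidable pointlike pairs unless $M$ is trivial.
\end{itemize}
By contrast, the Mal'cev product $\pvW \malcev \pvV$ is decidable for every decidable $\pvW$.

This limits the search for transfer theorems for pointlikes, which is the stated aim of Henckell and Herman's general theory \cite{GENTHEORY}.
Decidability of pointlikes passes from any $\pvV$ to $\gen{M} \vee \pvV$ \cite{JOINS}, and it passes from $\pv{G}$ to $\pv{R} \ast \pv{G} = \pv{ER}$ \cite{ERPL}.
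For the aperiodic semigroups, the data needed for semidirect products with a local left factor can be computed from pointlikes \cite{STABLE}.
Our example shows that there is no general theorem of this kind for $\gen{M} \ast (-)$, even when $M$ is the two-element semilattice.
Undecidable semidirect products of decidable pseudovarieties go back to Rhodes \cite{UNDEC}.
The closest earlier example is that of Auinger and Steinberg \cite{PARTPERM}, which also encodes a recursively enumerable set by means of primes; there, however, the right-hand factor already has undecidable pointlikes.

The example is built by diagonalization, and it says nothing about the decidability of Krohn--Rhodes complexity.
We also leave open whether decidable pointlikes imply decidable idempotent pointlikes, as well as the transfer problem of \cite{GENTHEORY} for operators such as $\pvV \mapsto \pv{EV}$.

\subsection{Organization of paper}
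Section \ref{section:prelim} fixes notation and restates the relevant notions in terms of words.
Section \ref{section:primes} shows that, in the presence of all aperiodic semigroups, subgroups involving only very large primes have no effect on the pointlikes of a small semigroup.

Section \ref{section:counting} introduces semigroups which count the occurrences of a word modulo a prime, together with a family of mutually independent words to count.
In Section \ref{section:V} we define $\pvV$ by admitting a counter for the $n$th word exactly when $n$ belongs to a given recursively enumerable set, and we prove that $\pvV$ has decidable pointlikes.

The last two sections show that a semidirect product can tell whether a counter is present.
Section \ref{section:lower} treats the case in which it is absent.
Section \ref{section:upper} treats the case in which it is present and concludes with the main theorem.

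\section{Preliminaries} \label{section:prelim}

\subsection{}
We refer to \cite{ALMBOOK, QTHEORY} for the basic theory of finite semigroups and regular languages.
Morphisms are written on the right, and alphabets are finite.

\begin{notation}
We use the following symbols.
\begin{itemize}
\item $\gen{S}$ is the pseudovariety of semigroups generated by $S$, $S^I$ is $S$ with a new identity $I$ adjoined, and $\Po(S)$ is the semigroup of non-empty subsets of $S$.
\item For a set $\pi$ of primes, $\Gpi$ consists of the finite semigroups whose subgroups are $\pi$-groups. Taking $\pi = \varnothing$ gives the pseudovariety $\pvA$ of aperiodic semigroups.
\item $\pv{D}$ consists of the finite semigroups which satisfy $y x_1 \cdots x_k = x_1 \cdots x_k$ for some $k$.
\item $U_2 = \{1, \mathsf{r}_0, \mathsf{r}_1\}$ is the \textbf{flip-flop}, in which $\mathsf{r}_0$ and $\mathsf{r}_1$ are right zeros.
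\item $B_2^1$ is the \textbf{Brandt monoid}, consisting of $0$, $1$, and the matrix units $E_{ab}$ for $a, b \in \{0,1\}$.
\end{itemize}
\end{notation}

\subsection{} \label{prelim:exclusion}
A finite semigroup lies in $\pv{ER}$ if its idempotents generate an $\mathcal{R}$-trivial semigroup, and in $\pv{DS}$ if its regular $\mathcal{D}$-classes are subsemigroups.
It is well known that a semigroup outside $\pv{ER}$ has two distinct $\mathcal{R}$-equivalent idempotents, and that $B_2$ divides $S \times S$ whenever $S \notin \pv{DS}$ (see \cite{ALMBOOK, QTHEORY}).
Hence, for a finite monoid $M$,
\[
    M \notin \pv{ER} \;\Longrightarrow\; U_2 \in \gen{M}
    \qquad \text{and} \qquad
    M \notin \pv{DS} \;\Longrightarrow\; B_2^1 \in \gen{M}.
\]

\subsection{Refinement} \label{prelim:refine}
Given morphisms $\chi$ and $\psi$ with domain $\Sigma^+$, say that $\chi$ \textbf{refines} $\psi$ if words with the same image under $\chi$ have the same image under $\psi$.
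Two facts will be used repeatedly.
Finitely many morphisms into members of a pseudovariety are refined by a single one, namely their product.
And if $P$ divides $P'$, then every morphism $\Sigma^+ \to P$ is refined by a morphism $\Sigma^+ \to P'$, which is obtained by lifting the images of the letters.

\subsection{Pointlikes} \label{prelim:pointlikes}
Let $\varphi : \Sigma^+ \to S$ be a morphism onto a finite semigroup.
Every relational morphism from $S$ to $N$ contains one of the form $\varphi^{-1}\psi$, where $\psi : \Sigma^+ \to N$ is a morphism.
So $X \subseteq S$ is $\pvV$-pointlike if and only if for every morphism $\psi$ from $\Sigma^+$ into a member of $\pvV$ there are words $v_x$, for $x \in X$, which satisfy $(v_x)\varphi = x$ and have a common image under $\psi$.
It is $\pvV$-idempotent pointlike if and only if this image can always be taken to be idempotent.

Two disjoint languages $L, L' \subseteq \Sigma^+$ are \textbf{$\pvV$-separable} if they have disjoint images under some morphism into a member of $\pvV$.
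If $\varphi$ recognizes both, then by \ref{prelim:refine} they fail to be $\pvV$-separable exactly when some pair $\{x, x'\}$ with $x \in (L)\varphi$ and $x' \in (L')\varphi$ is $\pvV$-pointlike \cite{ALGPROB}.

\subsection{Hyperdecidability} \label{prelim:hyp}
A pseudovariety is \textbf{hyperdecidable} \cite{HYP} if one can decide which labellings of finite graphs by finite semigroups are inevitable for it.
We need only the graph with one vertex and one loop.
If the vertex is labelled by $y \in S$ and the loop by $x \in S$, then $(y, x)$ is \textbf{$\pvV$-inevitable} when for every relational morphism $\rho$ from $S$ to a member of $\pvV$ there are $f \in (y)\rho$ and $g \in (x)\rho$ with $fg = f$.
Equivalently, for every morphism $\psi$ from $\Sigma^+$ into a member of $\pvV$ there are words $q$ and $z$ with
\[
    (q)\varphi = y, \qquad (z)\varphi = x, \qquad (qz)\psi = (q)\psi.
\]

\subsection{Products} \label{prelim:products}
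If $N$ acts on the left of $M$ by endomorphisms, then $M \rtimes N$ is the set $M \times N$ with the product
\[
    (a, f)(b, g) = (a \cdot {}^{f}b,\; fg).
\]
The pseudovariety $\pvW \ast \pvV$ consists of the divisors of such semigroups with $M \in \pvW$ and $N \in \pvV$.

If $\pvV$ has decidable idempotent pointlikes and $\pvW$ has decidable membership, then $\pvW \malcev \pvV$ has decidable membership \cite[Proposition~4.3]{HMPR}.

\section{Pointlike sets and large primes} \label{section:primes}

\subsection{}
Our one substantial external ingredient is the following theorem of Henckell, Rhodes and Steinberg.
The case $\pi = \varnothing$ is due to Henckell \cite{APL}.

\begin{thm} \label{primes:thm:HRS}
Let $\pi$ be a set of primes and let $T$ be a finite semigroup.
Let $\mathcal{K}$ be the least subsemigroup of $\Po(T)$ which contains the singletons and which contains $\bigcup_{k \geq 1} Z^k$ whenever $Z \in \mathcal{K}$ generates a cyclic group whose order has no prime factor in $\pi$.
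Then the $\Gpi$-pointlike subsets of $T$ are the non-empty subsets of members of $\mathcal{K}$.
\end{thm}

\begin{proof}
See \cite[Theorem~2.3]{BEYOND}.
\end{proof}

\subsection{}
The next lemma is due to Henckell \cite{IDEMPL}; we include a short proof.

\begin{lem} \label{primes:lem:idem}
Let $T$ be a finite semigroup.
\begin{enumerate}
\item For any pseudovariety $\pvW$, a $\pvW$-pointlike set $Y$ with $Y^2 = Y$ is $\pvW$-idempotent pointlike.
\item Every $\pvA$-idempotent pointlike set is contained in an $\pvA$-pointlike set $Y$ with $Y^2 = Y$.
\end{enumerate}
\end{lem}

\begin{proof}
\hfill
\begin{enumerate}
\item Given a relational morphism to a member of $\pvW$, the elements related to all of $Y$ form a non-empty subsemigroup, and this contains an idempotent.
\item Let $\varphi : \Sigma^+ \to T$ be onto and let $k = |T|$.
By \ref{prelim:refine} there is a morphism $\psi$ into an aperiodic semigroup such that $\varphi$ sends each non-empty fibre $L_e = (e)\psi^{-1}$ to an $\pvA$-pointlike set.
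Aperiodic languages are closed under concatenation \cite{SCH}, so there is a morphism $\chi$ into an aperiodic semigroup which refines $\psi$ and recognizes each language $L_e^k$.

Let $X$ be $\pvA$-idempotent pointlike, and choose words $v_x$ as in \ref{prelim:pointlikes} with a common idempotent image under $\chi$.
They lie in a single $L_e$, where $e$ is idempotent.
Since $(v_x)\chi = (v_x^k)\chi$, they also lie in $L_e^k$.
Thus $X \subseteq Z^k$, where $Z = (L_e)\varphi$.
Now $Z$ is a subsemigroup, so the chain $Z \supseteq Z^2 \supseteq \cdots$ is constant from its $k$th term on, and $Y = Z^k$ is as required. \qedhere
\end{enumerate}
\end{proof}

\begin{lem} \label{primes:lem:large}
Let $T$ be a finite semigroup, and suppose that every prime in $\pi$ exceeds $2^{|T|}$.
Then $\pvA$ and $\Gpi$ have the same pointlike subsets of $T$ and the same idempotent pointlike subsets of $T$.
Both families can be computed from $T$.
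\end{lem}

\begin{proof}
A subgroup of $\Po(T)$ has fewer than $2^{|T|}$ elements, so its order has no prime factor in $\pi$.
Theorem \ref{primes:thm:HRS} therefore gives the same computable answer for $\pi$ as for $\varnothing$.

By Lemma \ref{primes:lem:idem}, the $\pvA$-idempotent pointlikes are the non-empty subsets of the $\pvA$-pointlike sets $Y$ with $Y^2 = Y$.
Such a $Y$ is $\Gpi$-pointlike, and hence $\Gpi$-idempotent pointlike by the same lemma.
The converse holds because $\pvA \subseteq \Gpi$.
\end{proof}

\subsection{Joins} \label{primes:graph}
Let $S$ and $F$ be finite semigroups.
Regard $S$ as an alphabet $\Sigma$, and let $\varphi : \Sigma^+ \to S$ be evaluation.
Let $\eta$ be the product of all morphisms $\Sigma^+ \to F$, and let $\Gamma(S, F)$ be the image of $(\varphi, \eta)$.
This semigroup is computable, and
\[
    |\Gamma(S, F)| \;\leq\; |S| \cdot |F|^{|F|^{|S|}}.
\]
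The following is a form of Steinberg's slice theorem \cite{JOINS}.

\begin{lem} \label{primes:lem:slice}
Let $\pvW$ be a pseudovariety.
A set $X \subseteq S$ is $(\pvW \vee \gen{F})$-pointlike if and only if $X \times \{f\}$ is a $\pvW$-pointlike subset of $\Gamma(S, F)$ for some $f$.
The same holds for idempotent pointlikes, with $f$ required to be idempotent.
\end{lem}

\begin{proof}
Suppose that $X \times \{f\}$ is $\pvW$-pointlike.
Any morphism from $\Sigma^+$ into a member of $\pvW \vee \gen{F}$ is refined by $(\psi, \eta)$ for some morphism $\psi$ into a member of $\pvW$.
There are words $v_x$ with $(v_x)\varphi = x$ and $(v_x)\eta = f$ which have a common image under $\psi$, and so under $(\psi, \eta)$.
In the idempotent case this image can be taken to be idempotent.

Conversely, suppose that no $f$ has the stated property.
By \ref{prelim:refine}, one morphism $\psi$ into a member of $\pvW$ witnesses the failure of every candidate $f$ with $X \times \{f\} \subseteq \Gamma(S,F)$.
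Then there are no suitable words $v_x$ for $(\psi, \eta)$.
\end{proof}

\section{Counting semigroups} \label{section:counting}

\begin{defn}
Let $w \in \Sigma^+$ and let $p$ be a prime.
Write $|v|_w$ for the number of occurrences of $w$ as a factor of $v$.
The \textbf{counting semigroup} $C(w, p)$ is the quotient of $\Sigma^+$ which identifies $v$ and $v'$ when
\[
    |avb|_w \equiv |av'b|_w \pmod{p}
    \qquad \text{for all } a, b \in \Sigma^*.
\]
\end{defn}

\subsection{}
This congruence is the intersection of the syntactic congruences of $p$ regular languages, so $C(w, p)$ is finite and computable.
For $v \in \Sigma^+$, let $\cyc_w(v)$ be the number of occurrences of $w$ in the infinite word $vvv\cdots$ which begin in the first copy of $v$.

\begin{lem} \label{counting:lem:period}
Let $g$ be the image of $v \in \Sigma^+$ in $C(w, p)$, and let $k \geq |w|$. Then
\begin{enumerate}
\item $g^{k+p} = g^k$, so that every subgroup of $C(w,p)$ is a $p$-group; and
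\item if $p$ divides $\cyc_w(v)$ then $g^{k+1} = g^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Sort the occurrences of $w$ in $av^{k+1}b$ according to whether they begin in $a$, in the first copy of $v$, or later.
This gives $|av^{k+1}b|_w = |av^kb|_w + \cyc_w(v)$, and both claims follow.
\end{proof}

\subsection{Markers}
For $n \geq 1$, let $\Sigma_n = \{c, s, t, y, x_1, \dots, x_n\}$, and define
\[
    u_n = yy\, x_1 x_2 \cdots x_n\, x_n \cdots x_2 x_1\, yy
    \qquad \text{and} \qquad
    w_n = s\, u_n\, t.
\]
We call $w_n$ the $n$th \textbf{marker}.\footnote{Families of words which avoid one another as patterns are a standard device in work on the finite basis problem.}
The letter $c$ does not occur in it, but $C(w_n, p)$ is always formed over the whole of $\Sigma_n$.

\begin{lem} \label{counting:lem:avoid}
If $\theta : \Sigma_n^+ \to \Sigma_m^+$ is a morphism and $(u_n)\theta$ is a factor of $w_m$, then $n = m$.
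\end{lem}

\begin{proof}
Every letter of $u_n$ is repeated in $u_n$, so $(u_n)\theta$ contains neither $s$ nor $t$ and is a factor of $u_m$.
The only factor of length two which occurs twice in $u_m$ is $yy$, which occurs at the two ends.
It follows that $u_m$ contains exactly three occurrences of squares, namely $yy$, $x_m x_m$ and $yy$.
These must be the images of the three disjoint squares $yy$, $x_n x_n$ and $yy$ of $u_n$.
Therefore
\[
    (x_1 \cdots x_{n-1})\theta = x_1 \cdots x_{m-1}
    \quad \text{and} \quad
    (x_{n-1} \cdots x_1)\theta = x_{m-1} \cdots x_1,
\]
where the empty word is sent to itself.
The two right-hand sides have no common factor of length two.
So $(x_i)\theta$ is a letter for each $i < n$, and $n = m$.
\end{proof}

\section{The pseudovariety} \label{section:V}

\subsection{}
From here on, fix a set $K$ of positive integers which is recursively enumerable but not recursive, together with a computable enumeration $n_1, n_2, \dots$ of $K$ without repetitions.

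\begin{defn}
Let $F_0 = \ZZ_2$ be the group of order two.
For $i \geq 1$, put
\[
    d_i = i \cdot |F_{i-1}|^{|F_{i-1}|^{i}},
\]
let $p_i$ be the least prime greater than $2^{d_i}$, and let $F_i = F_{i-1} \times C(w_{n_i}, p_i)$.
For the rest of the paper, $\pvV$ denotes the pseudovariety
\[
    \pvV \;=\; \pvA \vee \gen{\ZZ_2} \vee \bigvee_{i \geq 1} \gen{C(w_{n_i}, p_i)}.
\]
\end{defn}

\subsection{}
The sequences $(F_i)$ and $(p_i)$ are computable.
The numbers $d_i$ increase, so the primes $p_i$ are odd and tend to infinity.

\begin{prop} \label{V:prop:decidable}
The pseudovariety $\pvV$ has decidable pointlikes and decidable idempotent pointlikes.
\end{prop}

\begin{proof}
Let $S$ be a semigroup with $i$ elements, and let $\pi = \{p_i, p_{i+1}, \dots\}$.
By Lemma \ref{counting:lem:period},
\[
    \pvA \vee \gen{F_{i-1}} \;\subseteq\; \pvV \;\subseteq\; \Gpi \vee \gen{F_{i-1}}.
\]
The semigroup $T = \Gamma(S, F_{i-1})$ has at most $d_i$ elements, so every prime in $\pi$ exceeds $2^{|T|}$.
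By Lemmas \ref{primes:lem:large} and \ref{primes:lem:slice}, the two outer pseudovarieties have the same pointlike subsets of $S$ and the same idempotent pointlike subsets of $S$, and these can be computed from $T$.
Enlarging a pseudovariety can only shrink either family, so they are also the families belonging to $\pvV$.
\end{proof}

\subsection{Traces}
The \textbf{trace} of a word $v \in \Sigma_n^+$ is the binary word
\[
    (v)\tau_n = b_1 b_2 \cdots b_\ell,
\]
where $\ell = |v|_{w_n}$ and $b_r$ is the parity of the number of letters $c$ to the left of the $r$th occurrence of $w_n$.
A finite transducer computes $\tau_n$.
Hence, for a regular language $L \subseteq \{0,1\}^*$, the language $(L)\tau_n^{-1}$ is regular, and its syntactic semigroup can be computed from $n$.

We will see that what $\pvW \ast \pvV$ can learn about traces depends on whether $n \in K$.

\section{Lower bound} \label{section:lower}

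\subsection{}
Throughout this section, assume that $n \notin K$.
The first task is to find a word which contains exactly one marker and which is nevertheless invisible to all of the counters in $\pvV$, under every substitution.
We do this by inclusion--exclusion, using the exponent $a - 1$ in place of a minus sign.

\begin{lem} \label{lower:lem:loops}
Let $\nu : \Sigma_n^+ \to N$ be a morphism with $N \in \pvV$.
There are words $z_0, z_1 \in \Sigma_n^+$ such that
\begin{enumerate}
\item the trace of $z_{b_1} \cdots z_{b_\ell}$ is $b_1 \cdots b_\ell$ for every non-empty binary word $b_1 \cdots b_\ell$; and
\item $z_0$ and $z_1$ have the same image $g$ under $\nu$, and $g^{k+1} = g^k$ for some $k \geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u = u_n$.
Given $h \geq 2$, let $a = h!$, let $a'$ be the largest odd divisor of $a$, and put
\begin{align*}
    z_0 &= c^{a}\, sut \; (c^a su)^{a-1} \, (c^a ut)^{a-1} \; c^{a}\, u, \\
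    z_1 &= c^{a'} sut \; (c^a su)^{a-1} \, (c^a ut)^{a-1} \; c^{a'} u.
\end{align*}
Each of these words begins with $c$, contains an even number of letters $c$, and contains the marker $sut$ exactly once.
The marker is preceded by an even number of letters $c$ in $z_0$ and by an odd number in $z_1$.
This proves (1).

We show that (2) holds for all large $h$.
By \ref{prelim:refine}, $\nu$ is refined by a finite product of morphisms into the generators of $\pvV$, so we may assume that $N$ is one of these generators.

If $N = \ZZ_2$, then both words are sent to the identity, since every letter occurs an even number of times in each.

Otherwise $N$ is aperiodic, or else $N = C(w_m, p)$ with $m \in K$ and $p$ odd.
In both cases every element of $N$ has odd period.
For large $h$ we therefore have $(c^a)\nu = (c^{a'})\nu$, and so $(z_0)\nu = (z_1)\nu$.
This settles the aperiodic case.

Finally, let $N = C(w_m, p)$.
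Lift $\nu$ to a morphism $\theta : \Sigma_n^+ \to \Sigma_m^+$, and take $h$ so large that $p$ divides $a$ and $a \geq |w_m|$.
By Lemma \ref{counting:lem:period}, it is enough to show that $p$ divides $\cyc_{w_m}((z_0)\theta)$.

Let $e$, $\bar{s}$, $\bar{u}$, $\bar{t}$ be the images under $\theta$ of $c^a$, $s$, $u$, $t$.
Write $\#(v) = |v|_{w_m}$ and
\[
    \delta(v) = \#(eve) - \#(e),
\]
so that $\delta(v)$ counts the occurrences of $w_m$ in $eve$ which begin in $ev$.
The word $(z_0)\theta$ is a product of pieces of the form $ev$.
In its infinite power each piece is followed by $e$, and $|e| \geq |w_m|$.
Hence
\begin{align*}
    \cyc_{w_m}((z_0)\theta)
    &= \delta(\bar{s}\bar{u}\bar{t}) + (a-1)\,\delta(\bar{s}\bar{u}) + (a-1)\,\delta(\bar{u}\bar{t}) + \delta(\bar{u}) \\
    &\equiv \#(e\bar{s}\bar{u}\bar{t}e) - \#(e\bar{s}\bar{u}e) - \#(e\bar{u}\bar{t}e) + \#(e\bar{u}e) \pmod{p}.
\end{align*}
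Since $m \in K$ and $n \notin K$, Lemma \ref{counting:lem:avoid} shows that $\bar{u}$ is not a factor of $w_m$.
So no occurrence of $w_m$ in a word $v\bar{u}v'$ can meet both $v$ and $v'$, which gives
\[
    \#(v\bar{u}v') = \#(v\bar{u}) + \#(\bar{u}v') - \#(\bar{u}).
\]
Apply this with $v \in \{e\bar{s}, e\}$ and $v' \in \{\bar{t}e, e\}$.
All terms of the alternating sum cancel, as required.
\end{proof}

\begin{prop} \label{lower:prop:blind}
Let $\pvW$ be a pseudovariety, and let $\psi$ be a morphism from $\Sigma_n^+$ into a member of $\pvW \ast \pvV$.
There are an integer $k$ and a morphism $\mu$ from $\{0,1\}^+$ into a member of $\pvW$ with the following property.
Whenever $\alpha, \beta, \gamma \in \{0,1\}^+$ satisfy $(\alpha)\mu = (\beta)\mu$ and $|\gamma| \geq k$, some word with trace $\gamma\alpha$ and some word with trace $\gamma\beta$ have the same image under $\psi$.
\end{prop}

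\begin{proof}
By \ref{prelim:refine} we may assume that the codomain of $\psi$ is $M \rtimes N$, where $M \in \pvW$ and $N \in \pvV$.
Apply Lemma \ref{lower:lem:loops} to the second coordinate of $\psi$ to obtain $z_0$, $z_1$, $g$ and $k$.
Put $f = g^k$, so that $fg = f$.
For $b \in \{0,1\}$ write $(z_b)\psi = (m_b, g)$, and define morphisms on $\{0,1\}^+$ by
\[
    (b)\zeta = z_b
    \qquad \text{and} \qquad
    (b)\mu = {}^{f}m_b.
\]
If $|\gamma| \geq k$ then $(\gamma)\zeta\psi = (m, f)$ for some $m \in M$.
By induction on the length of $\alpha$,
\[
    (\gamma\alpha)\zeta\psi = (m \cdot (\alpha)\mu,\; f),
\]
and likewise for $\beta$.
The words $(\gamma\alpha)\zeta$ and $(\gamma\beta)\zeta$ have traces $\gamma\alpha$ and $\gamma\beta$, so they are as required.
\end{proof}

\section{Upper bound} \label{section:upper}

\subsection{}
If $n = n_i$ belongs to $K$, then $\pvV$ can number the markers modulo $p_i$.
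The left-hand factor of a semidirect product can then store nearby bits of the trace in different coordinates.\footnote{This is the familiar way of simulating a delay with a cyclic counter and a bank of flip-flops.}

\begin{lem} \label{upper:lem:registers}
Let $n = n_i$ and $p = p_i$.
Let $M$ be a monoid in a pseudovariety $\pvW$.
There is a morphism $\psi$ from $\Sigma_n^+$ into a member of $\pvW \ast \pvV$ such that, for each word $v$ with trace $b_1 \cdots b_\ell$, the element $(v)\psi$ determines both $\ell \bmod p$ and the product
\[
    \lambda(1, b_1)\, \lambda(2, b_2) \cdots \lambda(\ell, b_\ell)
\]
for every function $\lambda : \ZZ_p \times \{0,1\} \to M$.
\end{lem}

\begin{proof}
There are finitely many functions $\lambda$, so by \ref{prelim:refine} it suffices to treat one of them.
Let $N = \ZZ_2 \times C(w_n, p) \in \pvV$, and let $\nu : \Sigma_n^+ \to N$ send a word to the parity of its number of letters $c$ together with its class in $C(w_n,p)$.

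For a letter $x$, the element $(v)\nu$ determines $|v|_{w_n}$ and $|vx|_{w_n}$ modulo $p$.
It therefore determines whether $vx$ ends with the marker.
If it does, then $(v)\nu$ also determines the number $r$ of that occurrence modulo $p$, and its bit $b$, because the marker contains no $c$.
So there is a function $h_x : N^I \to M$ which sends $(v)\nu$ to $\lambda(r, b)$ when $vx$ ends with the marker, and which takes the value $1$ everywhere else.

Let $N$ act on $M^{N^I} \in \pvW$ by $(g)({}^{f}h) = (gf)h$, and define
\[
    \psi : \Sigma_n^+ \longrightarrow M^{N^I} \rtimes N
    \qquad \text{by} \qquad
    (x)\psi = (h_x, (x)\nu).
\]
The second coordinate of $(v)\psi$ determines $\ell \bmod p$.
The first coordinate, evaluated at $I$, is the required product.
\end{proof}

\begin{defn}
For $j \geq 1$, define two regular languages of binary words by
\begin{align*}
    L_j &= \{ b_1 \cdots b_\ell \mid \ell \geq j \text{ and } b_{\ell - j + 1} = 1 \}, \\
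    P_j &= \{ b_1 \cdots b_\ell \mid b_r = b_{r+j} \text{ whenever } 1 \leq r \leq \ell - j \}.
\end{align*}
\end{defn}

\begin{prop} \label{upper:prop:sees}
Let $n = n_i$, and suppose that $p_i > j$.
\begin{enumerate}
\item If $U_2 \in \pvW$, then a member of $\pvW \ast \pvV$ recognizes $(L_j)\tau_n^{-1}$.
\item If $B_2^1 \in \pvW$, then a member of $\pvW \ast \pvV$ recognizes $(P_j)\tau_n^{-1}$.
\item If $\pvW$ contains a non-trivial monoid and $1 \leq d < j$, then $(0^*1^d)\tau_n^{-1}$ and $(0^*1^j)\tau_n^{-1}$ are $(\pvW \ast \pvV)$-separable.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p = p_i$.
In each case we use Lemma \ref{upper:lem:registers} with one function $\lambda_r$ for each $r \in \ZZ_p$, and we write $R_r$ for the resulting product.
All values of $\lambda_r$ which are not specified are $1$.
\begin{enumerate}
\item Let $\lambda_r(r, b) = \mathsf{r}_b$.
Then $R_r$ records the last bit whose index is congruent to $r$, and is $1$ if there is no such bit.
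Take $r \equiv \ell - j + 1$.
Since $p > j$, that last index is $\ell - j + 1$ if $\ell \geq j$, and it does not exist otherwise.
So the trace is in $L_j$ if and only if $R_r = \mathsf{r}_1$.
\item Let $\lambda_r(r, b) = E_{0b}$ and $\lambda_r(r + j, b) = E_{b0}$.
Since $p > j$, factors of these two kinds alternate in $R_r$, and the factor contributed by an index $q \equiv r$ is followed by the one contributed by $q + j$, provided that $q + j \leq \ell$.
Now $E_{b0}E_{0b'}$ is never zero, while $E_{0b}E_{b'0}$ is zero exactly when $b \neq b'$.
So the trace is in $P_j$ if and only if no $R_r$ is zero.
\item Choose an element $m \neq 1$ of a monoid in $\pvW$, and let $\lambda_r(r, 1) = m$.
For a trace in $0^*1^d$ or $0^*1^j$, the indices of the bits equal to $1$ are distinct modulo $p$.
The number of $r$ with $R_r \neq 1$ is therefore $d$ in the first case and $j$ in the second. \qedhere
\end{enumerate}
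\end{proof}

\begin{thm} \label{thm:main}
The pseudovariety $\pvV$ has decidable pointlikes and decidable idempotent pointlikes, and so $\pvW \malcev \pvV$ has decidable membership whenever $\pvW$ does.
However, the following hold.
\begin{enumerate}
\item $\pvV$ is not hyperdecidable. Indeed, $\pvV$-inevitability is undecidable for the graph with one vertex and one loop.
\item If $\pvW$ contains a monoid outside $\pv{ER}$ and does not contain $\pv{D}$, then $\pvW \ast \pvV$ has undecidable membership.
\item If $\pvW$ satisfies an identity $x^d = x^{d+l}$ with $d, l \geq 1$ and contains a monoid outside $\pv{ER} \cap \pv{DS}$, then $\pvW \ast \pvV$ has undecidable membership.
\item If $\pvW$ satisfies such an identity and contains a non-trivial monoid, then $\pvW \ast \pvV$ has undecidable pointlike pairs.
\end{enumerate}
In particular, \textup{(3)} applies to $\pvW = \gen{M}$ for every finite monoid $M \notin \pv{ER} \cap \pv{DS}$, and \textup{(4)} for every non-trivial finite monoid $M$.
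\end{thm}

\begin{proof}
The first sentence follows from Proposition \ref{V:prop:decidable} and \ref{prelim:products}.
For the rest, we show in each case that an algorithm would decide whether $n \in K$ for all but finitely many $n$, which is impossible.
Note that for a fixed $j$ the hypothesis $p_i > j$ of Proposition \ref{upper:prop:sees} excludes only finitely many members of $K$.

(1) Let $\varphi : \Sigma_n^+ \to S_n$ be the syntactic morphism of the language of words containing exactly one marker, and let $X_n$ be the image of this language.
We claim that $n \notin K$ if and only if some pair in $S_n \times X_n$ is $\pvV$-inevitable.

Let $n \notin K$.
If no such pair were inevitable, then by \ref{prelim:refine} one morphism $\nu$ into a member of $\pvV$ would witness this for all of them.
But Lemma \ref{lower:lem:loops} provides words $z = z_0$ and $q = z_0^k$ with $(z)\varphi \in X_n$ and $(qz)\nu = (q)\nu$, a contradiction.

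Let $n = n_i$.
Occurrences of $w_n$ cannot overlap, since its first letter occurs in it only once.
So if $z$ contains exactly one marker, then $|qz|_{w_n} - |q|_{w_n}$ is $1$ or $2$ for every $q$.
As $p_i > 2$, the words $qz$ and $q$ have different images in $C(w_n, p_i) \in \pvV$, and no pair in $S_n \times X_n$ is inevitable.

(2) By \ref{prelim:exclusion}, $U_2 \in \pvW$.
Suppose that every $L_j$ were recognized by a member of $\pvW$.
Taking inverse images under letter-to-letter morphisms, we would find, for each alphabet and each $k$, a morphism into a member of $\pvW$ which determines the last $k$ letters of a word (or the whole word, if it is shorter).
This would give $\pv{D} \subseteq \pvW$.
So we may fix $j$ such that no member of $\pvW$ recognizes $L_j$.

Let $S_n$ be the syntactic semigroup of $(L_j)\tau_n^{-1}$.
By Proposition \ref{upper:prop:sees}, $S_n \in \pvW \ast \pvV$ for all but finitely many $n \in K$.
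Now let $n \notin K$, let $\psi$ be a morphism from $\Sigma_n^+$ into a member of $\pvW \ast \pvV$, and take $k$ and $\mu$ from Proposition \ref{lower:prop:blind}.
By the choice of $j$ there are non-empty words $\alpha \in L_j$ and $\beta \notin L_j$ with $(\alpha)\mu = (\beta)\mu$.
Then $0^k\alpha \in L_j$ and $0^k\beta \notin L_j$, so $\psi$ does not recognize $(L_j)\tau_n^{-1}$.
Thus $S_n \notin \pvW \ast \pvV$.

(3) The pseudovariety $\pv{D}$ contains all finite nilpotent semigroups, so it is not contained in $\pvW$.
By (2) and \ref{prelim:exclusion} we may therefore assume that $B_2^1 \in \pvW$.
Let $j = d + 1$, and let $S_n$ be the syntactic semigroup of $(P_j)\tau_n^{-1}$.
Again $S_n \in \pvW \ast \pvV$ for all but finitely many $n \in K$.
For $n \notin K$, apply Proposition \ref{lower:prop:blind} with
\[
    \alpha = 10^{d}1, \qquad \beta = 10^{d+l}1, \qquad \gamma = (10^d)^k.
\]
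Here $(\alpha)\mu = (\beta)\mu$ because $\pvW$ satisfies $x^d = x^{d+l}$.
Since $\gamma\alpha \in P_j$ and $\gamma\beta \notin P_j$, we conclude that $S_n \notin \pvW \ast \pvV$.

(4) Consider the languages $(0^*1^d)\tau_n^{-1}$ and $(0^*1^{d+l})\tau_n^{-1}$.
By Proposition \ref{upper:prop:sees}, they are $(\pvW \ast \pvV)$-separable for all but finitely many $n \in K$.
By Proposition \ref{lower:prop:blind}, applied with $\alpha = 1^d$, $\beta = 1^{d+l}$ and $\gamma = 0^k$, they are not $(\pvW \ast \pvV)$-separable for any $n \notin K$.
An algorithm for pointlike pairs would decide separability by \ref{prelim:pointlikes}, so there is no such algorithm.
\end{proof}

\end{document}
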